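# A Short Proof of a Tight Bound on All-Subsets Important Separators

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be a digraph with $n$ vertices and $m$ arcs, and let $S,T$ be disjoint vertex sets. Anand, Lee, Li and Saranurak (ICALP 2025) proved that, as $A$ ranges over the subsets of $S$ and $B$ over the subsets of $T$, at most $4^k\binom{|S|}{\le k}\binom{|T|}{\le 2k}$ sets of size at most $k$ occur as important $A$-$B$ separators. They also gave an algorithm that lists them.

We give a short, self-contained proof of a stronger statement. The number of nonempty such separators is at most
$$\gamma=\binom{|S|}{\le k}\binom{2|T|}{\le k},$$
and they can be listed in time $O(\gamma k^2(m+n))$. The count follows from one graph search and one application of submodularity. It uses neither flows nor the classical $4^k$ bound. The exponent of $|T|$ drops from $2k$ to $k$, and the new bound is tight up to a factor $2^{O(k)}$.

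## 1 Introduction

Many parameterized algorithms for cut problems, including those for Multiway Cut, Multicut and Directed Feedback Vertex Set, rest on the fact that two vertex sets have few small *important separators* between them (see [CFK+15, Chapter 8]). Anand, Lee, Li and Saranurak [ALLS25] extended this fact to the setting where the two sets vary over all subsets of given terminal sets. Their theorem underlies their results on sample sets, balanced separators and vertex sparsifiers in digraphs. This paper gives a simpler proof of that theorem, which also improves the bound.

### 1.1 All-Subsets Important Separators

Let $G=(V,E)$ be a digraph with $n$ vertices and $m$ arcs. Paths are directed and may consist of one vertex. For any $A,B\subseteq V$, an *$A$-$B$ separator* is a vertex set that meets every path from $A$ to $B$. It may contain vertices of $A$ and $B$. We write $R_A(X)$ for the set of vertices reachable from $A\setminus X$ in $G\setminus X$. An $A$-$B$ separator $X$ is *important* if it is inclusion-wise minimal and no $A$-$B$ separator $Y$ has both $|Y|\le |X|$ and $R_A(Y)\supsetneq R_A(X)$.

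The notion is due to Marx [Mar06]. For fixed $A$ and $B$ there are at most $4^k$ important separators of size at most $k$. This is implicit in the work of Chen, Liu and Lu [CLL09], and explicit proofs appear in [MR14] and, for digraphs, in [CHM13].

Now fix disjoint nonempty sets $S,T\subseteq V$. An *all-subsets important separator* is an important $A$-$B$ separator for some $A\subseteq S$ and $B\subseteq T$. As in [ALLS25], we put $\binom{x}{\le c}=\sum_{i=1}^c\binom xi$.

**Theorem 1.1 ([ALLS25, Theorem 1.1]).** *For every $k\ge1$, the number of all-subsets important separators of size at most $k$ is at most*
$$\beta=4^k\binom{|S|}{\le k}\binom{|T|}{\le 2k},$$
*and they can be listed in time $O(\beta k^2(m+n))$.*

We know of no proof other than the original one. Recent extensions of important separators [Ken25, ALLS26, BJO+26] go in different directions. We prove the following.

**Theorem 1.2.** *For every $k\ge1$, the number of nonempty all-subsets important separators of size at most $k$ is at most*
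$$\gamma=\binom{|S|}{\le k}\binom{2|T|}{\le k},$$
*and they can be listed in time $O(\gamma k^2(m+n))$.*

Theorem 1.1 follows at once. A nonempty subset of $T\times\{1,2\}$ of size at most $k$ projects onto a nonempty subset of $T$ of size at most $k$, and each projection arises at most $3^k$ times. Hence $\binom{2|T|}{\le k}\le 3^k\binom{|T|}{\le k}$. This gives $\gamma+1\le\beta$, where the extra $1$ accounts for the empty separator.

The examples in [ALLS25] give lower bounds of $\binom{|S|}{\le k}$ and $\binom{|T|}{\le k}$ separately, which leaves the exponent of $|T|$ between $k$ and $2k$. The next lemma, proved in the appendix, shows that Theorem 1.2 has the right dependence on both sets at once.

**Lemma 1.3.** *For all positive integers $k,p,q$, there is a digraph with $|S|=kp$ and $|T|=k(q+1)$ that has at least $(pq)^k\ge(4e^2)^{-k}\gamma$ all-subsets important separators of size $k$.*

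### 1.2 Techniques and Overview

**The earlier proof.** The argument of [ALLS25], which is related to one of Lokshtanov et al. [LRS+19], has three layers.

1. A Menger-type lemma of He, Li and Wahlström [HLW21] turns an important separator into systems of almost disjoint paths.
2. An augmenting-path argument shrinks $B$ to at most $2k$ sinks.
3. The $4^k$ theorem and its algorithm are applied to every small pair $(A,B)$.

It is also shown there that $2k$ sinks can be necessary, so listing the small sets $B$ cannot give a smaller exponent.

**Our proof.** We use none of these three layers, and we never guess $B$. Fix $A$, and charge a set $W$ one unit for each vertex on its boundary and two units for each sink inside it. Let $\Phi(U)$ be the least cost of a superset of $U$.

Now explore $G\setminus X$ from $A$, and call a vertex *critical* if adding it to the explored set would raise $\Phi$. Submodularity shows that every vertex of $X$ is critical when we meet it. Since $\Phi$ cannot rise very often, we meet at most $2|T|$ critical vertices. So $X$ is determined by $A$ and by a subset of $\{1,\dots,2|T|\}$, which says at which critical vertices the search stops.

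**What is borrowed.** Measuring progress by a growing minimum cut value, and justifying this by submodularity, is the idea of the classical $4^k$ proof [CLL09, MR14]. Belbasi and Fürer [BF21] sharpen that bound by counting sequences of branching decisions. Closest sets were used by Kratsch and Wahlström [KW20]. Their equivalence with important separators (Lemma 2.3) and the choice of one source per separator vertex (Lemma 2.4) appear in [ALLS25], and we include short direct proofs. The new ingredient is the finite price on sinks, which lets one potential serve all sets $B\subseteq T$.

## 2 All-Subsets Important Separators

In this section we prove the bound in Theorem 1.2. We begin with two definitions.

**Definition 2.1 (Boundary).** For $A,W\subseteq V$, let $N_A[W]$ consist of $A$, $W$ and all out-neighbours of vertices of $W$. The *boundary* of $W$ is $\partial_AW=N_A[W]\setminus W$.

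Two facts are immediate.

- **(F1)** A path that starts in $N_A[W]$ and ends outside $W$ meets $\partial_AW$, at its first vertex outside $W$.
- **(F2)** $\partial_AR_A(X)\subseteq X$. Equality holds if and only if every $x\in X$ is the end of a path from $A$ with no other vertex in $X$.

**Definition 2.2 (Closest set).** A set $X$ is *closest to $B$* if the only $X$-$B$ separator of size at most $|X|$ is $X$ itself.

**Lemma 2.3.** *Let $X$ be an $A$-$B$ separator and let $R=R_A(X)$. Then $X$ is important if and only if $X=\partial_AR$ and $X$ is closest to $B$.*

*Proof.* Suppose $X$ is important. By (F1) and (F2), $\partial_AR$ is an $A$-$B$ separator contained in $X$, so it equals $X$. Let $Y$ be an $X$-$B$ separator with $|Y|\le|X|$. The part of any $A$-$B$ path from its last vertex in $X$ onwards meets $Y$. It also avoids $R$, since otherwise its end would lie in $R$. So $Y'=Y\setminus R$ is an $A$-$B$ separator with $R_A(Y')\supseteq R$, and importance forces $R_A(Y')=R$. By (F2), $X=\partial_AR\subseteq Y'\subseteq Y$, and hence $Y=X$.

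Conversely, suppose the two conditions hold. Let $Y$ be an $A$-$B$ separator with $|Y|\le|X|$ and $R_A(Y)\supseteq R$. Then $X=\partial_AR\subseteq N_A[R_A(Y)]$, so $Y$ is an $X$-$B$ separator by (F1) and (F2). Hence $Y=X$. This excludes both a proper subset of $X$ that separates and a separator of size at most $|X|$ with a larger reachable set. ∎

For $A\subseteq S$, call $X$ *$A$-good* if, with $R=R_A(X)$, we have $X=\partial_AR$ and $X$ is closest to $T\setminus R$. By Lemma 2.3, every $A$-good set is an all-subsets important separator. The converse holds with a small $A$.

**Lemma 2.4.** *Every nonempty all-subsets important separator $X$ is $A$-good for some $A\subseteq S$ with $1\le|A|\le|X|$.*

*Proof.* Let $X$ be an important $A_0$-$B_0$ separator with $A_0\subseteq S$ and $B_0\subseteq T$. By Lemma 2.3 and (F2), we can choose for each $x\in X$ a path from $A_0$ to $x$ with no other vertex in $X$. Let $A$ be the set of first vertices of these paths, and let $R=R_A(X)$. Then $X=\partial_AR$ by (F2). Since $T\setminus R\supseteq B_0$ and $X$ is closest to $B_0$, it is also closest to $T\setminus R$. ∎

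It remains to count the $A$-good sets for a fixed $A$. From now on we drop the subscript $A$.

**Definition 2.5 (Cost and potential).** For $W,U\subseteq V$, let
$$c(W)=|\partial W|+2|W\cap T|,\qquad \Phi(U)=\min_{W\supseteq U}c(W).$$

The potential $\Phi$ is a nonnegative integer and does not decrease as $U$ grows. The cost $c$ is submodular:
$$c(W)+c(W')\ge c(W\cap W')+c(W\cup W').$$
Indeed, $c(W)=|N[W]|-|W|+2|W\cap T|$. The last two terms are additive over vertices, while $N[W\cup W']=N[W]\cup N[W']$ and $N[W\cap W']\subseteq N[W]\cap N[W']$.

The next lemma is the key step.

**Lemma 2.6.** *Let $X$ be $A$-good and let $R=R_A(X)$. Then $\Phi(U\cup\{x\})>\Phi(U)$ for all $U\subseteq R$ and $x\in X$.*

*Proof.* Choose $W\supseteq U\cup\{x\}$ with $c(W)=\Phi(U\cup\{x\})$. Put
$$B=T\setminus R,\qquad Q=W\cup R,\qquad Y=\partial Q\cup(Q\cap B).$$
Since $X=\partial R\subseteq N[Q]$, fact (F1) shows that $Y$ is an $X$-$B$ separator. Moreover,
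$$c(Q)-c(R)=|\partial Q|-|X|+2|Q\cap B|=\bigl(|Y|-|X|\bigr)+|Q\cap B|.$$
This quantity is positive. If $Y\ne X$, then $|Y|>|X|$ because $X$ is closest to $B$. If $Y=X$, then $x\in Y\cap Q=Q\cap B$. By submodularity and $U\subseteq W\cap R$,
$$\Phi(U\cup\{x\})=c(W)\ \ge\ c(W\cap R)+c(Q)-c(R)\ >\ c(W\cap R)\ \ge\ \Phi(U).\qquad∎$$

Consider the following breadth-first search, in which ties are broken in a fixed way. Its input $I$ is a set of positive integers.

> **Search$(A,I)$.** Start with $U=Z=\emptyset$. While $\partial U\setminus Z$ is nonempty:
>
> 1. Take the vertex $v$ that has been in $\partial U\setminus Z$ longest. Call it *critical* if $\Phi(U\cup\{v\})>\Phi(U)$.
> 2. If $v$ is the $i$-th critical vertex of the run and $i\in I$, add $v$ to $Z$. Otherwise add $v$ to $U$.
>
> Return $Z$.

**Lemma 2.7.** *Every $A$-good set $X$ is the output of* Search$(A,I)$ *for some $I\subseteq\{1,\dots,2|T|\}$ with $|I|=|X|$.*

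*Proof.* Let $R=R_A(X)$. Run the loop with Step 2 replaced by the rule "add $v$ to $Z$ if $v\in X$, and to $U$ otherwise". This is an ordinary search of $G\setminus X$ from $A$. It keeps $U\subseteq R$, and it ends with $U=R$ and $Z=\partial R=X$.

By Lemma 2.6, all $|X|$ vertices added to $Z$ are critical. Each critical vertex added to $U$ raises $\Phi(U)$ by at least one, and $0\le\Phi(U)\le c(R)$ throughout. So the number of critical vertices is at most
$$|X|+c(R)=2|X|+2|R\cap T|\le 2|T|.\tag{1}$$
The last step uses $|X|\le|T\setminus R|$, which holds because $X$ is closest to $T\setminus R$ and $T\setminus R$ is itself an $X$-$(T\setminus R)$ separator.

Let $I$ be the set of positions of the vertices of $X$ in the sequence of critical vertices. Then Search$(A,I)$ makes the same choice as this run at every step, and so returns $X$. ∎

*Proof of the bound in Theorem 1.2.* By Lemmas 2.4 and 2.7, every nonempty all-subsets important separator of size at most $k$ is the output of Search$(A,I)$ for some $A\subseteq S$ and $I\subseteq\{1,\dots,2|T|\}$ with $1\le|A|,|I|\le k$. There are $\gamma$ such pairs. ∎

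**Remark.** The classical bound is a special case of the same argument. For a fixed pair $(A,B)$, take $T=B$. Every important $A$-$B$ separator is then $A$-good and has $R\cap T=\emptyset$. If its size is at most $k$, then (1) gives $I\subseteq\{1,\dots,2k\}$, so there are at most $4^k$ of them.

## 3 Enumerating All-Subsets Important Separators

In this section we prove the running time in Theorem 1.2. The algorithm runs the search above and discards the outputs that are not good. The only tool needed is the Ford–Fulkerson algorithm.

**Lemma 3.1.** Search$(A,I)$ *can be run in time $O(|T|(m+n))$.*

*Proof.* Apart from the tests for criticality, the search takes linear time. For the tests, build a network with a source $\sigma$, a sink $\tau$, two nodes $v^-,v^+$ for each $v\in V$, and the following arcs:

- $v^-\to v^+$ of capacity $1$ for each $v\in V$;
- $t^+\to\tau$ of capacity $2$ for each $t\in T$;
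- $u^+\to v^-$ for each $(u,v)\in E$, $\sigma\to a^-$ for each $a\in A$, and $\sigma\to u^+$ for each $u\in U$, all of infinite capacity.

If $C$ is the source side of a finite cut, then $W=\{v:v^+\in C\}$ contains $U$, and the cut has capacity at least $c(W)$. Conversely, for $W\supseteq U$, the source side $\{\sigma\}\cup\{v^+:v\in W\}\cup\{v^-:v\in N[W]\}$ gives capacity exactly $c(W)$. So the maximum flow value is $\Phi(U)$, which is at most $c(V)=2|T|$.

We maintain a maximum flow and the set $D$ of nodes that can reach $\tau$ in its residual network. Adding $v$ to $U$ only adds the arc $\sigma\to v^+$. Hence $v$ is critical exactly when $v^+\in D$, which takes constant time to check.

Adding a vertex to $Z$, or a non-critical vertex to $U$, changes neither the flow nor $D$. When a critical vertex is added to $U$, we augment until the flow is maximum and recompute $D$. The flow value strictly increases each time this happens, so the whole run needs $O(|T|)$ linear-time graph searches. ∎

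*Proof of the running time in Theorem 1.2.* Let $t=2|T|$, and consider each $A\subseteq S$ with $1\le|A|\le k$.

**Generating candidates.** For each $J\subseteq\{1,\dots,t\}$ with $0\le|J|\le k-1$, run Search$(A,J)$ and record its critical vertices $v_1,v_2,\dots$. Consider each $j\le t$ that exceeds all elements of $J$ and for which $v_j$ exists. Search$(A,J\cup\{j\})$ agrees with this run until it meets $v_j$, so its output is $\{v_i:i\in J\cup\{j\}\}$. Take this set as a candidate.

This gives at most $\binom t{\le k}$ candidates. By Lemma 2.7, they include every nonempty $A$-good set of size at most $k$. Since
$$t\sum_{i=0}^{k-1}\binom ti=\sum_{i=0}^{k-1}\left[i\binom ti+(i+1)\binom t{i+1}\right]\le 2k\binom t{\le k},$$
Lemma 3.1 bounds the time for these runs by $O\bigl(k\binom t{\le k}(m+n)\bigr)$.

**Testing candidates.** Given a candidate $X$, compute $R=R_A(X)$ and check that $X=\partial R$. The set $X$ fails to be closest to $T\setminus R$ exactly when, for some $x\in X$, there is an $X$-$(T\setminus R)$ separator of size at most $|X|$ that avoids $x$. For each $x$ this is decided by at most $k+1$ augmentations, with infinite capacity on $x$ and unit capacity on the other vertices. So we can test whether $X$ is $A$-good in time $O(k^2(m+n))$.

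By Lemmas 2.3 and 2.4, the candidates that pass, taken over all $A$, are exactly the nonempty all-subsets important separators of size at most $k$. Radix sort removes repetitions in time $O(k(\gamma+n))$. The total time is $O(\gamma k^2(m+n))$. ∎

## A Appendix

*Proof of Lemma 1.3.* Let $H$ have sources $a_1,\dots,a_p$ and sinks $t_0,\dots,t_q$. For each $i$, add a path
$$a_i\to v_{i,q}\to v_{i,q-1}\to\dots\to v_{i,1}\to t_0$$
through new vertices, together with the arcs $v_{i,j}\to t_j$ for $1\le j\le q$. Let $G$ consist of $k$ disjoint copies of $H$, and let $S$ and $T$ be the sets of all sources and all sinks.

In each copy choose a pair $(i,j)$ with $1\le i\le p$ and $1\le j\le q$. Put $a_i$ in $A$, put $v_{i,j}$ in $X$, and put $t_0$ and $t_j$ in $B$. Then $X$ is an $A$-$B$ separator, and $X=\partial_AR_A(X)$ by (F2).

In each copy, $v_{i,j}$ has paths to $t_0$ and to $t_j$ that share only their first vertex. An $X$-$B$ separator therefore contains, in each copy, either $v_{i,j}$ or at least two vertices. So $X$ is closest to $B$, and it is important by Lemma 2.3. The $(pq)^k$ choices give distinct sets $X$.

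Finally, the estimate $\binom x{\le k}\le(ex/k)^k$ for $x\ge k$ gives
$$\gamma\le(ep)^k\bigl(2e(q+1)\bigr)^k\le(4e^2pq)^k.\qquad∎$$
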